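\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\hh}{{\mathbf h}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\NN}{{\mathbf N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

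\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Supersymmetric vacua at finite tadpole]
{Supersymmetric vacua at finite tadpole:\\ more than $10^{500}$ critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of flux vacua of type IIB string theory on a Calabi-Yau
threefold with many moduli is commonly put at $10^{500}$. This figure is
extrapolated from a Gaussian count of critical points, which has been
justified only as the tadpole tends to infinity. We prove a lower bound of
this size at a finite, physically allowed tadpole. Among the Calabi-Yau
hypersurfaces of degree $84$ in $\PP(1,1,12,28,42)$ there are more than
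$10^{600}$, pairwise non-isomorphic as polarized varieties, each of which is
a non-degenerate supersymmetric vacuum of an integral flux of tadpole
$6220$. All $491$ complex structure moduli and the dilaton are fixed, and
the tadpole is below the bound $6664$ of a known orientifold of this family.
The proof is constructive, and its numerical part can be checked with a
hand calculator.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the number of supersymmetric vacua of type IIB string
theory on a Calabi-Yau threefold $X$. These vacua are critical points of
holomorphic sections. Let $\mcal$ be the moduli space of $X$, let $\Omega$
be a local family of holomorphic $3$-forms, and let $\tau$ lie in the upper
half plane. A {\it flux\/} is a pair $F,H\in H^3(X,\Z)$. Its superpotential
\begin{equation}\label{W}
W=\int_X(F-\tau H)\wedge\Omega\,,\qquad
|W|_h^2=\frac{|W|^2}{\Im\tau\;\big|\int_X\Omega\wedge\overline\Omega\big|}\,,
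\end{equation}
is a local section of a Hermitian line bundle, with Chern connection
$\nabla$.

\begin{defin}
A {\it vacuum\/} consists of a flux together with a zero of $\nabla W$. It
is {\it non-degenerate\/} if the real derivative of $\nabla W$ is invertible
there. Its {\it tadpole\/} is $|\int_XF\wedge H|$. We write $\ncal(L)$ for
the number of non-degenerate vacua of tadpole at most $L$, up to
isomorphisms of polarized threefolds and the action of $SL(2,\Z)$.
\end{defin}

Charge conservation bounds the tadpole by a number $L$ that depends on the
model and is typically a few hundred or a few thousand. Bousso and
Polchinski \cite{BP} argued that the number of vacua should nevertheless be
exponentially large in the Betti number $b_3=b_3(X)$. Ashok, Denef and
Douglas \cite{AD,DD} replaced the lattice of fluxes by a Gaussian ensemble
and arrived at a prediction of the form $L^{b_3}/b_3!$ times an integral
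over $\mcal$. This is the origin of the figure $10^{500}$ (see \cite{DK}).

Douglas, Shiffman and Zelditch developed the corresponding theory of
critical points of Gaussian sections in \cite{DSZ1,DSZ2}, and in
\cite[\S4.3]{DSZ2} they took up its dependence on the dimension as a guide
to the order of magnitude of $\ncal(L)$. In \cite{DSZ3} they justified the
Gaussian approximation over compact parts of moduli space as $L\to\infty$.
As they explain in \cite[\S1.6]{DSZ3}, this does not yield a number. Neither
the leading coefficient nor the constant in the remainder is known when
$b_3$ is large, and the relevant values of $L$ are only comparable to $b_3$.

To our knowledge, no lower bound of the predicted size has been proved
since. Bakker, Grimm, Schnell and Tsimerman \cite{BGST} showed that
$\ncal(L)$ is finite. Cheng, Moore and Paquette \cite{CMP} found that the
integral over $\mcal$ can be far from order one. Bena, Bl\aa b\"ack, Gra\~na
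and L\"ust \cite{BBGL} questioned whether many moduli can be fixed within
the tadpole bound. Vacua have been enumerated numerically in models with
few active moduli, for instance in \cite{MMRW,PS}, but no enumeration can
reach the numbers at issue.

We consider the threefolds with the largest known value of $h^{2,1}$. Let
$f$ be a polynomial of degree $84$ in variables $z_1,\dots,z_5$ of weights
$1,1,12,28,42$ which is {\it quasi-smooth\/}, i.e.\ has no critical point
other than $0$. The hypersurface $\{f=0\}\subset\PP(1,1,12,28,42)$ has a
crepant resolution $X_f$, a smooth Calabi-Yau threefold with $h^{1,1}=11$
and $h^{2,1}=491$. From now on, $\mcal$ is the space of such $f$ modulo
graded automorphisms of $\C[z_1,\dots,z_5]$. Our main result is the
following.

\begin{theo}\label{main}
There are more than $10^{600}$ distinct points of $\mcal$, each of which,
together with a suitable $\tau$, is a non-degenerate vacuum of an integral
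flux of tadpole $6220$. At all of these vacua, $W\ne0$ and
$10^7<\Im\tau<10^8$.
\end{theo}

Crin\`o, Quevedo, Schachner and Valandro \cite{CQSV} found an orientifold of
this family which retains all $491$ moduli and has $L=6664$. For that value
we obtain:

\begin{cor}
For the hypersurfaces of degree $84$ in $\PP(1,1,12,28,42)$, we have
$\ncal(6664)>10^{600}>16^{\,h^{2,1}}$.
\end{cor}

These are statements about the exact periods of smooth compact threefolds,
in the model \eqref{W} studied in \cite{AD,DD,DSZ3}. That model ignores
K\"ahler moduli and brane moduli, and so do we. Our vacua lie far out in a
cusp of $\mcal$, and we make no claim about physical corrections to
\eqref{W} there. Nor do we claim that the bound is close to the true value
of $\ncal(6664)$.

Let us describe the construction. Near a large complex structure limit, the
coordinates $t$ on $\mcal$ range over $H^2(Y,\C)$, where $Y$ is the mirror
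threefold. The periods are polynomials in $t$, determined by the
intersection form $\ka$ of $Y$, up to exponentially small terms. We use
fluxes for which the polynomial part of $W$ is, after a real translation,
\begin{equation}\label{model}
W_0=\theta+\tfrac12N(t,t)-\tau N(p,t)\,,\qquad N=\ka(M,\cdot,\cdot)\,.
\end{equation}
Here $M$ is an integral class, $p$ is a rational K\"ahler class, and
$\theta\in\Q$. If both $\theta$ and $\ep:=N(p,p)$ vanish, then $W_0$ is
critical along the line $t=\tau p$. These are the perturbatively flat vacua
of Demirtas, Kim, McAllister and Moritz \cite{DKMM}. When $\theta$ and $\ep$
are non-zero, the $\zeta(3)$ term in the periods can fix the radial
direction. This mechanism comes from Marchesano, Prieto and Wiesner
\cite{MPW} and from Coudarchet, Marchesano, Prieto and Urkiola \cite{CMPU}.

What we add is a way to carry this out, with proofs, in $491$ variables. We
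find a class $M$ for which $N$ is nearly diagonal, with ten large blocks
whose weights are nearly coprime. The Chinese remainder theorem then lets us
make $\ep$ small and $\theta$ far smaller, at no cost in tadpole. The
smallness of $\ep$ makes the critical point equation nearly linear. The
smallness of $\theta/\ep$ moves its solution so far into the cusp that crude
bounds on the exponential terms suffice. Finally, the real translations
compatible with integrality form a huge finite group, and those giving the
required $\theta$ can be counted by Gauss sums.

The paper is arranged as follows. In \S\ref{background} we recall Iritani's
formula for the integral periods, which is the main outside input, and give
an explicit domain on which it holds. In \S\ref{s-form} we compute $\ka$ and
$N$, and in \S\ref{s-class} we construct $p$. The critical point equation is
solved in \S\ref{s-crit} and the solutions are counted in \S\ref{s-count}.
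The arithmetic is collected in the Appendix.

\section{Background}\label{background}

\subsection{The Newton polytope and the mirror}

We represent the monomial $z_1^{e_1}\cdots z_5^{e_5}$ of degree $84$ by the
lattice point
$$a=(n,\mu)=\big(\tfrac12(e_1-e_2);\ e_3+e_5-2,\ e_4+e_5-2,\ e_5-1\big)
\in\Z\times\Z^3\,,$$
and write it as $z^a$. The origin represents $z_1\cdots z_5$. The Newton
polytope $\Delta$ is a reflexive simplex with $679$ lattice points on its
boundary. Of these, $184$ are interior to facets. The other $495$ lie on the
$2$-skeleton and form a set $\acal$. For $t:\acal\to\C$ we put
\begin{equation}\label{ft}
f_t=\sum_a e^{2\pi i\,t(a)}z^a-z_1\cdots z_5\,.
\end{equation}
We use the same notation when $t$ is defined at all $679$ points. Adding a
linear function to $t$ amounts to rescaling the variables and the equation.

Let $\tcal$ be a triangulation of the $2$-skeleton with vertex set $\acal$.
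We let $\kcal$ be the cone of functions $t:\acal\to\R$ such that, for each
triangle of $\tcal$, some linear function equals $t$ at the vertices of the
triangle and is smaller than $t$ on the rest of $\acal$. Suppose that
$\kcal\ne\emptyset$, and put
$$P_t=\{\omega\in\R^4:\langle a,\omega\rangle\le t(a)\ \text{ for }
a\in\acal\}\,.$$
For generic $t\in\kcal$ and a large constant $c$, the normal fan of
$P_{t+c}$ is the fan over a triangulation of $\partial\Delta$ extending
$\tcal$. We subdivide it at the remaining $184$ points and let $Y$ be a
general anticanonical hypersurface in the resulting projective toric
variety.

By Batyrev's theorems \cite{Ba}, $Y$ is a smooth Calabi-Yau threefold with
$h^{1,1}=491$ and Euler number $960$. The toric divisors $D_a$ with
$a\notin\acal$ miss $Y$, and $t\mapsto\sum t(a)D_a$ identifies $H^2(Y,\R)$
with the functions on $\acal$ modulo linear functions. We write
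$\ka(\cdot,\cdot,\cdot)$ for the intersection form, and $\ka(t)=\ka(t,t,t)$.
Since $Y$ is anticanonical, for $t$ and $c$ as above we have
\begin{equation}\label{vol}
\ka(t+c)=6\,\frac d{dc}\operatorname{Vol}(P_{t+c})\,.
\end{equation}

\subsection{The integral periods}

Let $\rcal$ be the set of integer vectors $\ell=(\ell_a)$, indexed by all
$679$ points, such that $\sum\ell_aa=0$ and the negative entries of $\ell$
occur at vertices of a single triangle of $\tcal$. Since that triangle lies
in a facet, $|\ell|:=\sum\ell_a$ is non-negative. We set
$$c_\ell(\de)=\frac{\Gamma(1+|\ell|+\sum\de_a)}{\Gamma(1+\sum\de_a)}
\prod_a\frac{\Gamma(1+\de_a)}{\Gamma(1+\ell_a+\de_a)}\,,\qquad
\scal=\sum_{\ell\in\rcal}e^{2\pi i\,\ell\cdot t}\,
c_\ell\Big(\frac1{2\pi i}\frac\partial{\partial t}\Big)\,.$$
The operator $\scal$ will be applied only to polynomials of degree at most
$3$. Let $K_0$ be the subring of the Grothendieck ring of $Y$ generated by
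the line bundles $\ocal(\pm D_a)$. For $\ecal\in K_0$, put
\begin{equation}\label{Pi}
\Pi_\ecal(t)=\int_Ye^t\Big(1+\frac{c_2(Y)}{24}
+\frac{\zeta(3)\,c_3(Y)}{(2\pi i)^3}\Big)\operatorname{ch}(\ecal)\,.
\end{equation}
We need the following case of Iritani's mirror theorem with integral
structure, written in the hypergeometric form proposed by Hosono \cite{Ho}.

\begin{theo}\cite[Theorem 1.1 and \S6]{Ir}\label{iritani}
Let $t$ be defined at all $679$ points, with $\Im t$ sufficiently deep in
the ample cone of the toric variety. There is a homomorphism
$\ecal\mapsto\Gamma_\ecal$ from $K_0$ to $H_3(X_{f_t},\Z)$ modulo torsion
such that, for a suitable normalization of $\Omega$,
$$\int_{\Gamma_\ecal}\Omega=\scal\Pi_\ecal(t)\,,\qquad
\Gamma_\ecal\cdot\Gamma_{\ecal'}=\pm\chi(\ecal,\ecal')\,.$$
Here $\chi$ is the Euler form, and the sign is independent of
$\ecal,\ecal'$.
\end{theo}

The Euler form on $K_0$ has rank $984=b_3$, so the cycles $\Gamma_\ecal$
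span $H_3(X_{f_t},\Q)$. Hence, by the Riemann-Roch formula,
\begin{equation}\label{norm}
\pm i\int\Omega\wedge\overline\Omega
=\frac43\,\scal\overline\scal\big(\ka(\Im t)-\xi\big)\,,\qquad
\xi=\frac{3\cdot960\,\zeta(3)}{16\pi^3}=6.978\ldots\,,
\end{equation}
where $\overline\scal$ acts in the variables $\bar t$. The next lemma makes
these formulas effective.

\begin{lem}\label{effective}
Let $t:\acal\to\C$ and $\varrho\ge4$. Suppose that $\Im t+t'\in\kcal$
whenever $\max|t'|\le\varrho$. Then $f_t$ is quasi-smooth, and the formulas
of Theorem \ref{iritani} and \eqref{norm} hold near $t$. Moreover, the
absolute values of the coefficients of order at most $3$ in $\scal-1$ have
sum at most $10^{25}e^{-2\pi\varrho}$.
\end{lem}

\begin{proof}
Let $\ell^+$ be the sum of the positive entries of $\ell$. On the polydisc
$|\de_a|\le1/1358$ we have
$$|c_\ell(\de)|\le4^{\ell^+}\,
\frac{|\ell|!\,\prod_{\ell_a<0}(-\ell_a)!}{\prod_{\ell_a>0}\ell_a!}
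\le4^{\ell^+}\frac{\ell^+!}{\prod_{\ell_a>0}\ell_a!}\le2716^{\|\ell\|_1}\,.$$
There are at most $1358^j$ vectors with $\|\ell\|_1=j$. So $\scal$ converges
on the interior $\ucal$ of the convex tube
$\{\ell\cdot\Im t\ge3\|\ell\|_1\text{ for }\ell\in\rcal\}$, which contains
the deep part of the ample cone. The functions $\scal\Pi_\ecal$ are power
series in the coefficients $e^{2\pi it(a)}$, $a\notin\acal$. We take these
coefficients as coordinates and allow them to vanish, which enlarges $\ucal$
to a connected open set $\ucal'$.

If $y\in\kcal$ is extended by sufficiently large values at the other $184$
points, then $\ell\cdot y\ge0$ for all $\ell\in\rcal$. Indeed, we may
subtract from $y$ the linear function belonging to the triangle that carries
the negative entries of $\ell$. Applying this to
$y=\Im t-\varrho\operatorname{sgn}\ell$, we find that
$\ell\cdot\Im t\ge\varrho\|\ell\|_1$ for a suitable extension of the given
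$t$. Thus $t\in\ucal'$, and Cauchy's inequalities bound the sum in the lemma
by
$$680^3\cdot1358^3\sum_{j\ge1}\big(2716\cdot1358\,e^{-2\pi\varrho}\big)^j
\le10^{25}e^{-2\pi\varrho}\,.$$

By analytic continuation, the period formulas hold on the quasi-smooth part
of $\ucal'$. In particular, every period is single valued there. It remains
to show that this part is all of $\ucal'$. Since $z_3^7,z_4^3,z_5^2$ occur
in $f_t$, a non-zero critical point has $(z_1,z_2)\ne0$. The graded
automorphisms act transitively on such points, and in the chart $z_1=1$ our
linear system contains $1$, the coordinates and their squares. It follows
that the polynomials which are not quasi-smooth form an irreducible
hypersurface, whose general member has a single ordinary node. The period of
the vanishing cycle of a node is not identically zero, so this cycle pairs
non-trivially with some other cycle. By the Picard-Lefschetz formula, the
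period of the latter is not single valued. Hence the hypersurface does not
meet $\ucal'$.
\end{proof}

\section{Exact formula for the intersection form}\label{s-form}

The coordinates used in this section are adapted to an elliptic fibration of
$Y$ known from the work of Aspinwall and Morrison \cite{AM} and of Candelas
and Skarke \cite{CS}, and Proposition \ref{cubic} resembles the gauge theory
prepotentials of \cite{IMS}. We derive what we need directly from $\Delta$.

\subsection{The triangulation}\label{s-tri}

Let $S$ be the smooth toric surface with rays $\rho_0,\dots,\rho_{10}$ equal
to
\begin{gather*}
(-2,1),\ (-1,0),\ (-2,-1),\ (-1,-1),\ (-1,-2),\ (0,-1),\\
(1,-2),\ (1,-1),\ (3,-2),\ (2,-1),\ (5,-2),
\end{gather*}
and with boundary curves $C_0,\dots,C_{10}$. The curves $C_1,\dots,C_9$ form
a chain with self-intersections $-4,-1,-3,-1,-4,-1,-4,-1,-4$. They are a
basis of $H^2(S,\Z)$, in which
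\begin{equation}\label{KS}
\begin{gathered}
C_0=(2,9,7,12,5,8,3,4,1),\qquad C_{10}=(1,4,3,5,2,3,1,1,0),\\
-K_S=(4,14,11,18,8,12,5,6,2).
\end{gathered}
\end{equation}
So a class on $S$ is ample as soon as it is positive on $C_1,\dots,C_9$.

Consider the $23$ points
\begin{gather*}
\sigma=(0,0,-1),\qquad\sigma'=(0,0,1),\qquad
\ee_k=(\rho_k,-1)\quad(0\le k\le10),\\
\ff_k=(2\rho_k,-1),\qquad\hh_k=(\rho_k,0)\qquad(k\text{ odd}).
\end{gather*}
They are the boundary lattice points of the tetrahedron $\Delta'$ with
vertices $\ee_0,\ee_{10},\sigma',\ff_3$, and
$$\Delta=\{(n,\mu):\mu\in\Delta',\ |n|\le w(\mu)\}\,,\qquad
w(\mu)=1-\langle(6,14,1),\mu\rangle\,.$$
The function $w$ vanishes at $\ee_0,\ee_{10},\sigma'$. The other lattice
points on the edges of $\Delta'$ are
$$\mu_k=\ff_k\ \ (k=1,3,5,7,9),\qquad\mu_k=\ee_k\ \ (k=2,4,6,8),\qquad
\mu_*=\hh_3\,.$$
They form the $E_{10}$ graph: a chain $1,\dots,9$, with $*$ joined to $3$.
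Put $G_{kk}=-2$, $G_{kl}=1$ for adjacent $k,l$, and $G_{kl}=0$ otherwise.
The numbers $w_k=w(\mu_k)$ are listed in Table \ref{table} below. The
lattice points of $\Delta$ over $\mu_k$ will be called {\it row\/} $k$. The
set $\acal$ consists of the ten rows and the points $(\pm w(\mu),\mu)$ over
the other thirteen points $\mu$.

To $t:\acal\to\R$ we attach the functions $t^\pm(\mu)=t(\pm w(\mu),\mu)$,
their mean $t^0$, and the {\it slopes\/}
$$x_{kj}=t(j-w_k,\mu_k)-t(j-1-w_k,\mu_k)\,,\qquad1\le j\le2w_k\,.$$

We triangulate $\partial\Delta'$ by joining $\ee_{k-1}$ and $\ee_{k+1}$ to
the path $\sigma,\ee_k,\ff_k,\hh_k,\sigma'$ for each odd $k$, and adding the
triangles $\ee_0\ee_{10}\sigma$ and $\ee_0\ee_{10}\sigma'$. This defines a
smooth toric threefold $B$. It also triangulates the seven $2$-faces of
$\Delta$ on which $n=w$ or $n=-w$.

The other three $2$-faces, the {\it long faces\/}, are cut into strips by
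the rows. Suppose we are given a function whose slopes increase along each
row, with no slope common to two adjacent rows. We triangulate each strip by
passing through the unit segments of its two sides in order of increasing
slope. This completes the definition of $\tcal$. The function used for this
purpose will be the function $p$ of \S\ref{s-class}. For now we need only
know that all slopes of row $3$ lie between the first and last slopes of
row~$*$.

\subsection{The threefold $B$}

A class on $B$ is a function $\ga$ on the $23$ points, which we normalize to
vanish at $\ee_0,\ee_{10},\sigma'$. The anticanonical class is $w$. We put
\begin{gather*}
\la=\ga(\sigma),\qquad\be=\sum_k\ga(\ee_k)C_k+\la K_S,\qquad
T_k=\sum_lG_{kl}\,\ga(\mu_l),\\
u_k=2\ga(\ee_k)-\ga(\ff_k),\qquad v_k=\ga(\ff_k)-2\ga(\hh_k)\qquad
(k\text{ odd}).
\end{gather*}
Here $\be$ is the restriction of $\ga$ to the divisor of $\sigma$, which is
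a copy of $S$. By substitution,
\begin{equation}\label{T}
T_k=\begin{cases}
2\be\cdot C_k+2\la-u_{k-1}-u_{k+1}&k=2,4,6,8,\\
\be\cdot C_k-2\la+2u_k&k=1,5,7,9,\\
\be\cdot C_3-\la+\frac32u_3-\frac12v_3&k=3,\\
v_3&k=*.
\end{cases}
\end{equation}

\begin{lem}\label{B}
We have $-K_B\cdot\ga^2=\sum G_{kl}\,\ga(\mu_k)\ga(\mu_l)$ and
$$\ga^3=3\la\be^2-3\la^2\be\cdot K_S
-\frac32\sum_{k\text{ odd}}(\be\cdot C_k)(u_k^2+v_k^2)+P(\la,u,v)\,,$$
where $P$ is a cubic form whose coefficients have absolute sum at most $56$.
The class $\ga$ is ample if $0<v_k<u_k<\la$ and $T_k>\la/2$ for odd $k$, and
$T_k>2\la$ for $k=2,4,6,8$.
\end{lem}

\begin{proof}
On an anticanonical K3 surface in $B$, the divisors of points interior to
facets restrict to zero. Those of the $\mu_k$ restrict to smooth rational
curves with intersection matrix $G$, because the facet of the dual polytope
corresponding to $\ff_3$ is a unimodular triangle. This is the first
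formula.

Now let $0<v_k<u_k<\la$. The slice of the polytope of $\ga$ at height
$\nu\in[-\la,0]$ is the polygon of a divisor $\be(\nu)$ on $S$. The
coefficient of $C_k$ in $\be(\nu)$ is $\ga(\ee_k)+\nu$ for even $k$, and
\begin{equation}\label{min}
\min\big\{\ga(\ee_k)+\nu,\ \tfrac12(\ga(\ff_k)+\nu),\ \ga(\hh_k)\big\}
\end{equation}
for odd $k$. The three entries give the minimum in turn, so that
$$\be(\nu)=\be-(\nu+\la)K_S
-\frac12\sum_{k\text{ odd}}\big[(\nu+u_k)_++(\nu+v_k)_+\big]C_k\,.$$
If every $\be(\nu)$ is ample, the normal fan of the polytope is the fan of
$B$. In that case $\ga$ is ample and $\ga^3=3\int_{-\la}^0\be(\nu)^2d\nu$.
This gives the second formula, with
$$P=\la^3+\sum_{k\text{ odd}}\Big[\frac{K_S\cdot C_k}2
\big(3\la u_k^2+3\la v_k^2-u_k^3-v_k^3\big)
+\frac{C_k^2}4\big(u_k^3+3u_kv_k^2\big)\Big]\,.$$
Finally, the minimum \eqref{min} falls short of its middle entry by at most
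$\la/2$. Hence $\be(\nu)\cdot C_k\ge T_k/2-\la$ for $k=2,4,6,8$, and
$\be(\nu)\cdot C_k\ge T_k-\la/2$ for odd $k$.
\end{proof}

\subsection{The cubic form}

The slice of $P_t$ on which the first coordinate equals $r$ is the polytope
of the function
$$g_r(\mu)=\min\{t(n,\mu)-nr:(n,\mu)\in\acal\}\,.$$
If the slopes increase along the rows, then
\begin{equation}\label{gr}
g_r(\mu_k)=t^0(\mu_k)-\frac12\sum_j|r-x_{kj}|\,.
\end{equation}

\begin{prop}\label{cubic}
Write $|x_k|^2=\sum_jx_{kj}^2$. Then
$$\ka(t)=(t^+)^3+(t^-)^3-3\sum_kT_k(t^0)\,|x_k|^2
+\frac14\sum_{k,l}G_{kl}\sum_{i,j}|x_{ki}-x_{lj}|^3\,.$$
In the last sum, each absolute value stands for the linear form that it
equals when the slopes are ordered as in the definition of $\tcal$.
\end{prop}

\begin{proof}
It suffices to prove the identity on an open set. Take $t$ to be a small
perturbation, with correctly ordered slopes, of a function $\ga(\mu)+c$ with
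$\ga$ ample and $c$ large. Then \eqref{vol} applies. There is an $r_0>0$
such that $g_r$ is ample for $|r|\le r_0$ and $g_{\pm r}=t^\pm-rw$ for
$r\ge r_0$. Since $w-1$ is linear, the polytope of $t^\pm+c'-rw$ is a
translate of that of $t^\pm+c'-r$. Differentiating the volume of $P_{t+c'}$
slice by slice, we therefore get
$$\ka(t)=(t^+-r_0w)^3+(t^--r_0w)^3-3\int_{-r_0}^{r_0}K_B\cdot g_r^2\,dr\,.$$
We insert \eqref{gr} and use
\begin{gather*}
\int_{-r_0}^{r_0}|r-x|\,dr=r_0^2+x^2,\\
\int_{-r_0}^{r_0}|r-x|\,|r-x'|\,dr
=\tfrac23r_0^3+2r_0xx'+\tfrac13|x-x'|^3 .
\end{gather*}
The result is a polynomial in $r_0$ which does not depend on $r_0$, and its
constant term is the stated expression.
\end{proof}

From now on we normalize $t$ by adding a linear function, so that it
vanishes over $\ee_0,\ee_{10},\sigma'$ and $t^+(\sigma)=t^-(\sigma)=:\la$.
Let $\be^\pm,u_k^\pm,v_k^\pm$ be the quantities attached to $t^\pm$. We
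write $\be^\pm=\be\pm\frac12\de$ with $\de=\sum\de_kC_k$, and we put
$b_k=\be\cdot C_k$. Then
$$\de_k=\sum_jx_{kj}\quad(k\text{ even}),\qquad
\de_k=\frac12\Big(\sum_jx_{kj}+u_k^+-u_k^-\Big)\quad(k\text{ odd}).$$
It is convenient to modify two slopes. We set
$$\hat x_{*1}=x_{*1}-\tfrac12v_3^-,\qquad
\hat x_{*42}=x_{*42}+\tfrac12v_3^+,$$
and $\hat x_{kj}=x_{kj}$ in all other cases. The $492$ linear forms
$\la,b_k,\hat x_{kj},u_k^\pm,v_k^\pm$ determine $t$, and the only relation
among them is
\begin{equation}\label{relation}
\sum_j\hat x_{3j}=2\sum_j\hat x_{*j}\,.
\end{equation}
We give $H^2(Y,\C)$ the norm
$$\|t\|=\max\Big\{\frac{|\la|}2,\ \frac{|b_k|}9\ (k\text{ odd}),\
\frac{|b_k|}6\ (k\text{ even}),\ |\hat x_{kj}|,\ \frac{|u_k^\pm|}2,\
|v_k^\pm|\Big\}\,,$$
and multilinear forms their operator norms. If $|t|\le1$ on $\acal$ before
normalization, then afterwards $|\la|\le2$, $|b_k|\le8$,
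$|x_{kj}|\le\frac52$, $|u_k^\pm|\le6$ and $|v_k^\pm|\le4$. Hence
\begin{equation}\label{five}
\|t\|\le5\max_\acal|t|\,.
\end{equation}

\subsection{The quadratic form $N$}

For $m=\sum_{k=1}^9m_kC_k$, let $\pi^*m$ be the function equal to $m_k$ over
$\ee_k$ and $\hh_k$, to $2m_k$ over $\ff_k$, and to $0$ elsewhere. It has
$\be=m$, and its other coordinates vanish. Let $D^\pm$ be the divisors of
the points $(\pm2,\sigma)$, and let $D_*$ be the sum of the divisors of the
$41$ interior points of row $*$.

\begin{lem}\label{three}
With $c_k=m\cdot C_k$, we have
\begin{align*}
\ka(\pi^*m,t,t)&=4\la\,m\cdot\be-2\la^2m\cdot K_S
-\sum_{k\text{ even}}2c_k|x_k|^2\\
&\qquad-\sum_{k\text{ odd}}c_k\Big(|x_k|^2
+\frac12\sum_\pm\big[(u_k^\pm)^2+(v_k^\pm)^2\big]\Big),\\
\ka(D^\pm,t,t)&=(\be^\pm)^2,\\
\ka(D_*,t,t)&=2|\hat x_*|^2-|x_3|^2-\tfrac12(v_3^+)^2-\tfrac12(v_3^-)^2 .
\end{align*}
\end{lem}

\begin{proof}
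Each expression is one third of a directional derivative of the formula in
Proposition \ref{cubic}. The first two follow from Lemma \ref{B} and
\eqref{T}. Adding $D_*$ raises $x'=x_{*1}$ by $1$ and lowers $x''=x_{*42}$
by $1$, leaving $t^\pm$ and the other slopes alone. Since $x'$ and $x''$
enclose rows $*$ and $3$, we get
\begin{align*}
\ka(D_*,t,t)&=(v_3^++v_3^-)(x''-x')
+\sum_j\big[(x_{*j}-x')^2+(x_{*j}-x'')^2\big]\\
&\qquad-\frac12\sum_j\big[(x_{3j}-x')^2+(x_{3j}-x'')^2\big]\,.
\end{align*}
By \eqref{relation}, this equals
$2|x_*|^2-|x_3|^2+2v_3^+x''-2v_3^-x'$, which is the third formula.
\end{proof}

We now fix the class
\begin{equation}\label{M}
M=\pi^*m+D^+-D^-+12D_*\,,\qquad m=(-2,11,-4,14,-5,3,-5,2,-4)\,.
\end{equation}
We have $m^2=-1138$ and $m\cdot K_S=-66$. By Lemma \ref{three}, the form
$N=\ka(M,\cdot,\cdot)$ is
\begin{equation}\label{N}
\begin{aligned}
N(t,t)&=132\la^2+2\sum_{k=1}^9b_k(\de_k+2m_k\la)+Q(t,t)\,,\\
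Q(t,t)&=-\sum_kd_k|\hat x_k|^2-\frac12\sum_{k\text{ odd}}\sum_\pm
\big[c_k(u_k^\pm)^2+d_k(v_k^\pm)^2\big]\,,
\end{aligned}
\end{equation}
with the integers $c_k,d_k$ of Table \ref{table}.

Let $\Lambda$ be the group of linear forms generated by the
$\ka(D,D',\cdot)$, where $D,D'$ are integer valued functions on $\acal$.

\begin{lem}\label{curves}
The group $\Lambda$ contains $2\la$, the forms $\be^\pm\cdot C_k$, the
difference of any two slopes in the same row, and, for odd $k$, the forms
$v_k^\pm$ and $\frac12\sum_\pm(u_k^\pm-v_k^\pm)$.
\end{lem}

\begin{proof}
The edges dual to the long faces have lattice length $1$, so each triangle
in a long face has triple intersection number $1$. An edge of $\tcal$
crossing a strip therefore gives the difference of the two slopes on either
side of it. Sums of these give all differences within a row. For the rest,
take $m'\in H^2(S,\Z)$ with $m'\cdot C_l=\de_{kl}$ and apply Lemma
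\ref{three}. Multiplying $\pi^*C_k$ by $\pi^*m'$ and by $D^\pm$ gives $2\la$
and $\be^\pm\cdot C_k$. Multiplying $\pi^*m'$ by the divisors of the two end
points over $\hh_k$ gives $v_k^\pm$. The two end points over $\ff_k$ give
$\frac12(u_k^+-v_k^+)-x_{k,2w_k}$ and $\frac12(u_k^--v_k^-)+x_{k1}$.
\end{proof}

\section{An almost null K\"ahler class}\label{s-class}

We define $p$ by its coordinates. Let
$$\la=2,\qquad b_k=6\ \ (k\text{ even}),\qquad
b_k=9,\quad u_k^\pm=2-\frac1{c_k},\quad v_k^\pm=\frac1{d_k}\ \ (k\text{ odd}),$$
and let the $\hat x_{kj}$ be the numbers $\pm j/|d_k|$, $j\in J_k$, in
increasing order. The sets $J_k$ are given in Table \ref{table}, where
$[i,j]$ denotes an interval of integers. Then $p$ is even in $n$, so that
\eqref{relation} holds and $\de=0$. Also $\|p\|=1$.

\begin{table}[ht]
\begin{tabular}{|c||r|r|r|r|l|r|r|}\hline
$k$&$w_k$&$m_k$&$c_k$&$d_k$&\quad$J_k$&$\sum j$&$\sum j^2$\\ \hline\hline
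1&14&$-2$&19&19&$[1,15]\setminus\{11\}$&109&1119\\
2&28&11&$-17$&$-34$&$[1,29]\setminus\{19\}$&416&8194\\
3&42&$-4$&37&49&$[1,42]$&903&25585\\
4&36&14&$-23$&$-46$&$[1,37]\setminus\{30\}$&673&16675\\
5&30&$-5$&37&37&$[1,32]\setminus\{19,31\}$&478&10118\\
6&24&3&$-13$&$-26$&$[1,24]$&300&4900\\
7&18&$-5$&25&25&$[1,19]\setminus\{14\}$&176&2274\\
8&12&2&$-11$&$-22$&$[3,16]\setminus\{5,6\}$&122&1430\\
9&6&$-4$&18&18&$[10,15]$&75&955\\
$*$&21&&&$-24$&$[1,22]\setminus\{21\}$&232&3354\\ \hline
\end{tabular}
\medskip
\caption{The data defining $M$ and $p$.}\label{table}
\end{table}

The $d_k$ of adjacent rows are coprime, except for rows $8$ and $9$, whose
only possible common slopes $\pm\frac12$ do not occur in row $9$. The outer
slopes of row $*$ are $\pm(\frac{22}{24}-\frac1{98})$, and they enclose row
$3$. So $p$ meets the requirements of \S\ref{s-tri}. Any two slopes in the
same row or in adjacent rows differ by at least
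$1/(46\cdot49)>4\cdot10^{-4}$.

The properties of $p$ that we need are the following.

\begin{prop}\label{seed}
Let $K=N(p,\cdot)$, $\ep=N(p,p)$ and $V=\ka(p)$. Then:
\begin{enumerate}
\item[(i)] $K\in\Lambda$, \ $K(M)=-6220$, \ and \ $\ep=-1/217854$;
\item[(ii)] every real $t$ with $\|t-p\|\le10^{-4}$ lies in $\kcal$;
\item[(iii)] $4\cdot10^5<V<10^6$, \ $\|\ka\|<3V$, \ $\|N\|<10^5$, and $N$ is
invertible with $\|N^{-1}\|<1$.
\end{enumerate}
\end{prop}

\subsection{Proof of (i)}

Write $\be_p$ for the class $\be$ of $p$. We have $m\cdot\be_p=0$ and, by
\eqref{KS}, $\be_p\cdot K_S=-570$. Polarizing \eqref{N} gives
\begin{align*}
K(t)&=264\la+2m\cdot(\be^++\be^-)+\be_p\cdot(\be^+-\be^-)
-\sum_{k,j}d_k\,\hat x_{kj}(p)\,x_{kj}\\
&\qquad+11(v_3^++v_3^-)-\sum_{k\text{ odd}}\sum_\pm
\Big[(2c_k-1)\frac{u_k^\pm-v_k^\pm}2+c_kv_k^\pm\Big]\,.
\end{align*}
In each row the coefficients $d_k\hat x_{kj}(p)$ are integers with sum zero.
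So $K\in\Lambda$ by Lemma \ref{curves}.

In $K(M)=\ka(M,M,p)$ the mixed terms of \eqref{M} contribute nothing, by
Lemma \ref{three} and the symmetry of $p$. Since $D^\pm$ restricts to $K_S$
on itself, the remaining terms are
$$4m^2+2\be_p\cdot K_S-12^2\cdot4\cdot\tfrac{22}{24}
=-4552-1140-528=-6220\,.$$
Finally,
\begin{equation}\label{eps}
\ep=528-\sum_k\frac2{d_k}\sum_{j\in J_k}j^2
-\sum_{k\text{ odd}}\Big(4c_k-4+\frac1{c_k}+\frac1{d_k}\Big)\,.
\end{equation}
The gaps in the sets $J_k$ were chosen to make this number small. It is
evaluated in the Appendix.\qed

\subsection{Proof of (ii)}

The slopes of $t$ are ordered like those of $p$, and lie in $(-r_0,r_0)$
with $r_0=0.93$. Also $g_{\pm r_0}=t^\pm-r_0w$ and $g_r(\sigma)=\la-2|r|$.
For $|r|\le r_0$, let $\tilde g_r$ agree with $g_r$ at $\sigma$ and on the
edges of $\Delta'$, and let its other values be determined by
$$\la(\tilde g_r)-u_k(\tilde g_r)=\max_\pm(\la-u_k^\pm)\quad(k\text{ odd}),
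\qquad v_k(\tilde g_r)=\max_\pm v_k^\pm\quad(k\text{ odd},\ k\ne3).$$
We have $g_r\le t^\pm\mp rw$ for both signs, while $2\ee_k=\ff_k+\sigma$ and
$2\hh_k=\ff_k+\sigma'$. It follows that $\tilde g_r\le g_r$.

We claim that $g_{\pm r_0}$ and all the $\tilde g_r$ are ample on $B$. This
implies (ii). Indeed, a triangle of $\tcal$ outside the long faces comes
from a triangle of $\partial\Delta'$. If $\omega$ is the corresponding vertex
of the polytope of $g_{\pm r_0}$, then $(\pm r_0,\omega)$ is the required
linear function. A triangle in a long face lies over an edge of the
triangulation of $\partial\Delta'$ and has one side in a row, with slope $r$
say. In this case we take $(r,\omega)$, with $\omega$ interior to the
corresponding edge of the polytope of $\tilde g_r$.

To prove the claim we check the criterion of Lemma \ref{B}. For $k\ne3$,
both $\la-u_k$ and $v_k$ are within $10^{-3}$ of $1/c_k\le1/18$, whereas
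$\la-2|r|>0.139$. This gives the conditions on $u_k$ and $v_k$.

For $k=3$, the quantity $v_3$ is $T_*(g_r)=g_r(\mu_3)-2g_r(\mu_*)$. Since
$$\frac{j-1}{24}<\frac{2j-1}{49}<\frac{2j}{49}<\frac j{24}
\qquad(1\le j\le21),$$
on moving inward from either end we repeatedly meet one slope of row $*$ and
then two of row $3$. So $T_*(g_r)$ starts at $v_3^\pm$ and increases at rate
$2$, $1$ or $0$ until $r=0$. Hence
$0<T_*(g_r)<0.021+2(0.91-|r|)_+$. As $\la-u_3^\pm<0.028$, the conditions on
$u_3$ and $v_3$ hold as well.

It remains to bound $T_k(g_r)$ for $1\le k\le9$. First let $t=p$. By
\eqref{gr},
$$g_r(\mu_k)=p^+(\mu_k)-w_k\big(|r|+\phi(r)\big)-E_k(r)\,,$$
where
$$\phi(r)=\frac{(0.7-|r|)_+^2}{1.4}\,,\qquad
E_k(r)=\sum_{x_{kj}>0}(x_{kj}-|r|)_+-w_k\phi(r)\,.$$
By Table \ref{table}, the $i$-th positive slope of row $k$ is at least
$0.7\,i/w_k$. So $E_k$ decreases to $0$ as $|r|$ increases, and
$$0\le E_k(r)\le E_k(0)\le\frac1{|d_k|}\sum_{j\in J_k}j-0.35\,w_k\,.$$
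All these bounds are less than $3.8$, and those for $k=2,4,*$ have sum less
than $7$ (see the Appendix). Now $\sum_lG_{kl}w_l$ is $1$ for $k=3$ and $0$
otherwise, and $|r|+\phi(r)<1$. Together with \eqref{T}, this shows that
$T_k(g_r)$ exceeds $12-7.6$ for even $k$, exceeds $8.8-7.6$ for
$k=1,5,7,9$, and exceeds $9.9-1-7$ for $k=3$. By \eqref{T} and \eqref{gr},
replacing $p$ by $t$ changes $T_k(g_r)$ by less than $0.03$. Since
$\la<2.001$, the claim follows.\qed

\subsection{Proof of (iii)}

The bounds on $V$, $\|\ka\|$ and $\|N\|$ come from estimating Proposition
\ref{cubic} and \eqref{N} term by term, which is done in the Appendix. To
invert $N$ we split it orthogonally. In describing a vector, we list only
its non-zero coordinates.

Let $\mathbf b_k$ be the vector with $b_k=1$. For even $k$, let
$\mathbf r_k$ have $x_{kj}=1/(2w_k)$ for all $j$. For odd $k$, let it have
$x_{kj}=1/(w_k+2)$ and $u_k^\pm=\pm2/(w_k+2)$, and in addition
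$\hat x_{*j}=1/44$ if $k=3$. Then $\de_l(\mathbf r_k)=\de_{kl}$, and
\eqref{N} and \eqref{relation} give
$$N(\mathbf b_k,t)=\de_k+2m_k\la\,,\qquad N(\mathbf r_k,t)=b_k+n_k\de_k\,,$$
where $n_k=-c_k/w_k$ for even $k$ and $n_k=-2c_k/(w_k+2)$ for odd $k$. We
have $\frac12<|n_k|\le\frac92$, $\|\mathbf r_k\|\le\frac18$ and
$\|\mathbf b_k\|\le\frac16$. Let $\mathbf l$ be the vector with $\la=1$ plus
$\sum2m_k(n_k\mathbf b_k-\mathbf r_k)$. Then $H^2(Y,\R)$ is the
$N$-orthogonal sum of the line $\R\mathbf l$, the nine planes
$\langle\mathbf r_k,\mathbf b_k\rangle$, and the subspace
$\{\la=0,\ \be=\de=0\}$.

It suffices to bound the inverse form on pairs of the normalized coordinates
appearing in the definition of $\|t\|$. We treat the three kinds of summand
in turn.
\begin{itemize}
\item We have $\|\mathbf l\|=4$ and
$N(\mathbf l,\mathbf l)=132+4\sum m_k^2n_k>46$. So the line contributes less
than $0.35$.
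\item The inverse on the $k$-th plane is $\mathbf r_k\otimes\mathbf b_k
+\mathbf b_k\otimes\mathbf r_k-n_k\mathbf b_k\otimes\mathbf b_k$. Different
planes involve different coordinates, so together they contribute less than
$0.2$.
\item Regard $Q$ as a diagonal form in independent variables $\hat x,u,v$.
The vector $\mathbf r_*$ with $\hat x_{3j}=1/49$ and $\hat x_{*j}=1/12$ is
$Q$-normal to the hyperplane \eqref{relation}, and
$Q(\mathbf r_*,\mathbf r_*)=37/7$. So the inverse on the last summand is
$$Q^{-1}-\tfrac7{37}\,\mathbf r_*\otimes\mathbf r_*
-\sum_{k=1}^9n_k^{-1}\,\mathbf r_k\otimes\mathbf r_k\,.$$
It contributes at most $\frac19+\frac1{144}+\frac1{32}<0.2$.
\end{itemize}
The total is less than $1$.\qed

\section{Existence of critical points}\label{s-crit}

The least common multiple of the ten numbers $|d_k|$ is
$$R=2^3\cdot3^2\cdot5^2\cdot7^2\cdot11\cdot13\cdot17\cdot19\cdot23\cdot37\,.$$
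Since $217854=2\cdot3^2\cdot7^2\cdot13\cdot19$, we have
\begin{equation}\label{theta}
\ep=-\frac{R_0}R\,,\qquad R_0=2^2\cdot5^2\cdot11\cdot17\cdot23\cdot37\,,
\qquad\text{and we put}\quad\theta=\frac{42}{R_0R}\,.
\end{equation}
We write $Z=(t,\tau)$, with norm $\max(\|t\|,|\tau|)$, and
$\NN(Z,Z)=N(t,t)-2\tau K(t)$. For $\ecal,\ecal'\in K_0$, the flux dual to
$(\Gamma_\ecal,\Gamma_{\ecal'})$ has superpotential
$W=\scal(\Pi_\ecal-\tau\Pi_{\ecal'})$.

\begin{prop}\label{exist}
There is a real vector $\yy_0=(sq,s)$, with $\|q-p\|\le2\cdot10^{-5}$ and
$1.5\cdot10^7<s<4\cdot10^7$, which has the following property. Suppose that
\begin{equation}\label{shape}
\Pi_\ecal-\tau\Pi_{\ecal'}=\theta+\tfrac12\NN(Z-Z_0,Z-Z_0)
\end{equation}
for some real $Z_0$. Then the corresponding flux has a non-degenerate vacuum
$(X_{f_t},\tau)$ within $10^{-300}$ of $Z_0+i\yy_0$. At this point $W\ne0$,
and the period map $t\mapsto[\Omega]$ is an immersion.
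\end{prop}

We first solve the equation obtained by replacing $\scal$ with $1$, and then
restore the exponential terms.

\subsection{The polynomial equation}

Translate so that $Z_0=0$, and let $W_0=\theta+\frac12\NN(Z,Z)$, as in
\eqref{model}. Write $\Im Z=\yy=(y,s)$ and
$\Phi(\yy)=\log s+\log(\ka(y)-\xi)$. By \eqref{W} and \eqref{norm}, the
approximate critical point equation is
$$\Psi_0(Z):=\NN Z+\tfrac i2\,W_0(Z)\,d\Phi(\yy)=0\,.$$
On the imaginary locus, $W_0$ is real and $\Psi_0(i\yy)=iE(\yy)$ with $E$
real. Abbreviating $\ka(y,y,\cdot)$ to $y^2$, we have
$$E(\yy)=\NN\yy+\frac{3W_0(i\yy)}{2(\ka(y)-\xi)}\,\mathbf v(\yy)\,,\qquad
\mathbf v(\yy)=\Big(y^2,\ \frac{\ka(y)-\xi}{3s}\Big)\,.$$
Pairing with $\yy$ and using $\NN(\yy,\yy)=2\theta-2W_0(i\yy)$ gives
$$E(\yy)\cdot\yy=2\theta+\frac{3\xi\,W_0(i\yy)}{2(\ka(y)-\xi)}\,.$$
So if we put $\eta=-2\theta/\xi$, then
\begin{equation}\label{E1}
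E_1(\yy):=\NN\yy+\eta\,\mathbf v(\yy)
=E(\yy)-\frac{E(\yy)\cdot\yy}\xi\,\mathbf v(\yy)\,.
\end{equation}
Since $\mathbf v\cdot\yy-\xi=\frac43(\ka(y)-\xi)\ne0$, the maps $E$ and
$E_1$ have the same zeros. At such a zero,
$W_0=\frac23\eta(\ka(y)-\xi)$.

Put $y=sq$ and $\psi=\eta s$. The equation $E_1=0$ reads
$$Nq-K+\psi q^2=0\,,\qquad3K(q)=\psi\big(\ka(q)-\xi s^{-3}\big)\,.$$
The first equation implies $K(q)=\ep-\psi\,\ka(p,q,q)$, so the system is
equivalent to
\begin{equation}\label{fixed}
q=p-\psi N^{-1}q^2\,,\qquad
\psi=\frac{3\ep+\xi\psi s^{-3}}{\ka(q)+3\ka(p,q,q)}\qquad(s=\psi/\eta).
\end{equation}
Let $\psi_0=3\ep/(4V)$, and consider the convex set where
$\|q-p\|\le2\cdot10^{-5}$ and $|\psi/\psi_0-1|\le10^{-2}$. By \eqref{theta},
$$\frac{\psi_0}\eta=\frac{\xi R_0^2}{112\,V}=\frac{1.577\ldots\cdot10^{13}}V\,,$$
so $1.5\cdot10^7<s<4\cdot10^7$ on this set. By Proposition \ref{seed}, we
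have $\|\psi N^{-1}q^2\|<2.3\,|\ep|<1.1\cdot10^{-5}$ there. The numerator and
denominator in \eqref{fixed} equal $3\ep$ and $4V$ up to relative errors less
than $10^{-3}$. Thus the right hand sides of \eqref{fixed} map the set into
itself, and Brouwer's theorem gives a solution. We fix one and call it
$\yy_0$. Note that $|W_0(i\yy_0)|>1$.

\subsection{Non-degeneracy}

The real derivative of $\Psi_0$ at $i\yy_0$ preserves the splitting into
real and imaginary parts. On real vectors it is
$$\dot Z\ \longmapsto\ \NN\dot Z-\tfrac12\big(\NN\dot Z\cdot\yy_0\big)\,d\Phi\,.$$
Here $\NN^{-1}=N^{-1}-\ep^{-1}(p,1)\otimes(p,1)$ has norm less than $10^6$.
Moreover $\frac12d\Phi\cdot\yy_0\ge2$ and $\|d\Phi\|\,\|\yy_0\|\le11$. So
this block is invertible, and its inverse has norm less than $10^7$.

On imaginary vectors the derivative is given by $DE$. We have
$$DE_1(\dot y,\dot s)=\Big(N'\dot y-\dot sK,\ \
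(\psi q^2-K)(\dot y)-\frac\psi3\big(\ka(q)-\xi s^{-3}\big)\dot s\Big)\,,$$
where $N'=N+2\psi\,\ka(q,\cdot,\cdot)$. This form has an inverse of norm less
than $2$. The vector $q'=N'^{-1}K$ satisfies $\|q'-p\|<3\cdot10^{-5}$ and
$K(q')=\ep-2\psi\,\ka(p,q,q')$. After eliminating $\dot y$, the coefficient
of $\dot s$ is
$$-\ep+2\psi\,\ka(p,q,q')+\psi\,\ka(q,q,q')
-\frac\psi3\big(\ka(q)-\xi s^{-3}\big)\,.$$
This differs from $-\ep+\frac83\psi_0V=\ep$ by less than $|\ep|/10$. Hence
$\|(DE_1)^{-1}\|<10^{13}$. Differentiating \eqref{E1} at the zero $\yy_0$,
where $\|\mathbf v\|\,\|\yy_0\|<10^{30}$, we conclude that
\begin{equation}\label{inverse}
\|D\Psi_0(i\yy_0)^{-1}\|<10^{50}\,.
\end{equation}

\subsection{Proof of Proposition \ref{exist}}

On the ball of radius $2$ about $Z_0+i\yy_0$ we have
$\|s^{-1}\Im t-p\|<3\cdot10^{-5}$, where $s$ is now the last coordinate of
$\yy_0$. By Proposition \ref{seed}(ii) and \eqref{five}, Lemma
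\ref{effective} applies on this ball with $\varrho=200$. In particular,
$f_t$ is quasi-smooth there.

The polynomials $W_0$ and $\ka(\Im t)-\xi$, and their derivatives in the
variables $t(a)$, are less than $10^{30}$ on the ball. Since
$e^{-400\pi}<10^{-545}$, the operators $\scal$ and $\scal\overline\scal$
change them by less than $10^{-480}$. This remains true when $t$ and
$\bar t$ are treated as independent, so Cauchy's inequalities apply. Let
$\Psi$ be the exact covariant derivative of $W$ in the coordinates $Z$. On
the ball of radius $1$ we obtain
$$\|\Psi-\Psi_0\|_{C^1}<10^{-400}\,,\qquad\|D^2\Psi_0\|<10^{50}\,.$$
By \eqref{inverse}, the map $Z\mapsto Z-D\Psi_0(i\yy_0)^{-1}\Psi(Z)$ is a
contraction of the concentric ball of radius $10^{-300}$. Its fixed point is
a non-degenerate zero of $\Psi$, at which $W\ne0$.

Finally, every affine function of $t$ is a linear combination of the
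$\Pi_\ecal$. For a linear form $l$, the ratio of periods $\scal l/\scal1$ is
$C^1$-close to $l$ by the same estimate. So the period map is an immersion,
and the Kodaira-Spencer map of the family $X_{f_t}$ is injective. As the
family has $491=h^{2,1}$ parameters, $t$ is a local coordinate system on the
deformation space. Hence our zero of $\Psi$ is a non-degenerate vacuum.\qed

\section{Proof of Theorem \ref{main}: counting the fluxes}\label{s-count}

It remains to find many integral fluxes satisfying \eqref{shape}, and to
show that few of the resulting threefolds are isomorphic. We state these two
steps as lemmas. Let $I_k$ be the set of interior points of row $k$, with
the first and last of them removed when $k=*$. Thus $\#I_k=2w_k-1$ for
$k\ne*$, and $\#I_*=39$.

\begin{lem}\label{many}
There are a real vector $Z_1$ and more than $10^{651}$ functions $\al$,
distinct modulo integers, such that:
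\begin{itemize}
\item $\al$ takes values in $d_k^{-1}\Z$ on $I_k$ and vanishes outside the
sets $I_k$;
\item there are $\ecal,\ecal'\in K_0$ with $|\chi(\ecal,\ecal')|=6220$ which
satisfy \eqref{shape} for $Z_0=Z_1+(\al,0)$.
\end{itemize}
\end{lem}

\begin{lem}\label{fibers}
Consider the quasi-smooth polynomials $f_t$, with $t:\acal\to\C$ normalized,
at which the period map is an immersion. At most $2\cdot10^{12}$ of them lie
over any given point of $\mcal$.
\end{lem}

The theorem follows at once. By Theorem \ref{iritani} and Proposition
\ref{exist}, each $\al$ gives a non-degenerate vacuum of tadpole $6220$
within $10^{-300}$ of $Z_1+i\yy_0+(\al,0)$. Two different $\al$ differ at
some point of $\acal$ by at least $1/49$ modulo $\Z$, so they give different
polynomials $f_t$. These represent more than
$10^{651}/(2\cdot10^{12})>10^{600}$ points of $\mcal$.\qed

\subsection{Proof of Lemma \ref{many}}

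For integral classes $D,D'$, the element $(\ocal(D)-1)(\ocal(D')-1)$ has
$\Pi=\ka(D,D',t)$ plus its Euler characteristic. The analogous triple
product for a triangle in a long face has $\Pi=1$. So each function $l+j$,
with $l\in\Lambda$ and $j\in\Z$, equals $\Pi_{\ecal'}$ for some $\ecal'$
whose rank and first Chern class vanish. By \eqref{Pi}, we also have
$$\Pi_{\ocal(M)-1}=\tfrac12N\big(t+\tfrac12M,\,t+\tfrac12M\big)+q_0\,,\qquad
q_0=\frac{\ka(M)+c_2(Y)\cdot M}{24}\in\frac1R\,\Z\,.$$

Let $\al$ satisfy the first condition of the lemma. By \eqref{N},
$N(\al,t)=-\sum d_k\,x_{kj}(\al)\,x_{kj}$. This form lies in $\Lambda$ by
Lemma \ref{curves}, and it vanishes on $M$. For any integers $j,j'$ we can
therefore choose $\ecal,\ecal'$ with
$$\Pi_\ecal=\Pi_{\ocal(M)-1}-N(\al,\cdot)+j\,,\qquad\Pi_{\ecal'}=K+j'\,.$$
Both have rank $0$, and their first Chern classes are $M$ and $0$. By the
Riemann-Roch formula, $|\chi(\ecal,\ecal')|=|K(M)|=6220$. Put
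$t_0=\al-\frac12M$ and
$$A=q_0-\tfrac12N(\al,\al)+j\,,\qquad A'=\tfrac12K(M)-K(\al)-j'\,.$$
Completing the square, we get
\begin{align*}
\Pi_\ecal-\tau\Pi_{\ecal'}
&=\tfrac12N(t-t_0,t-t_0)-\tau K(t-t_0)+A+A'\tau\\
&=A+\frac{A'^2}{2\ep}+\tfrac12\NN(Z-Z_0,Z-Z_0)\,,\qquad
Z_0=(t_0,0)+\frac{A'}\ep\,(p,1)\,.
\end{align*}

The number $-21$ is congruent to $1^2,2^2,1^2,8^2,5^2,4^2$ modulo
$2,25,11,17,23,37$, respectively. So it is a square modulo $R_0/2$, and there
are integers $U,U'$ with $U'^2+84=2R_0U$. If $A=U/R$ and $A'=U'/R$, then
$$A+\frac{A'^2}{2\ep}=\frac{2R_0U-U'^2}{2R_0R}=\theta\,,$$
and $Z_1=Z_0-(\al,0)$ is independent of $\al$. Since $j$ and $j'$ are at our
disposal, we need only count the $\al$ for which $\frac12N(\al,\al)$ and
$K(\al)$ take two prescribed values in $R^{-1}\Z/\Z$.

As $R$ is the least common multiple of the $|d_k|$, each prescribed value is
a sum of elements of the groups $d_k^{-1}\Z/\Z$. It therefore suffices to
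prescribe the contribution of each row. Fix $k$, put $d=|d_k|$ and
$r=\#I_k\ge11$, and write the values of $\al$ on $I_k$ as
$i_1/d,\dots,i_r/d$. Up to sign, the two contributions are $\mathsf q(i)/d$
and $\mathsf l(i)/d$, where
$$\mathsf q(i)=\sum_\nu i_\nu^2-\sum_\nu i_\nu i_{\nu+1}$$
and $\mathsf l$ is a linear form. The coefficients of $\mathsf l$ are the
gaps between consecutive slopes of $p$, multiplied by $d$. They are integers,
and one of them equals $1$.

We claim that $(\mathsf q,\mathsf l)$ takes each value in $(\Z/d)^2$ at least
$\frac12d^{r-2}$ times. Let $\Sigma(a,b)$ be the average of
$\exp\big(2\pi\sqrt{-1}\,(a\mathsf q+b\mathsf l)/d\big)$ over $(\Z/d)^r$, and
let $d'$ be the denominator of $a/d$ in lowest terms. Translation by
multiples of $d'$ shows that $\Sigma(a,b)=0$ unless $d$ divides $bd'$, which
leaves $d'$ values of $b$. The matrix of the bilinear form of $\mathsf q$ is
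tridiagonal with off-diagonal entries $-1$, so its kernel modulo $d'$ has at
most $d'$ elements. Expanding $|\Sigma(a,b)|^2$ then gives
$|\Sigma(a,b)|^2\le d'^{\,1-r}$. Hence
$$\sum_{(a,b)\ne(0,0)}|\Sigma(a,b)|\le\sum_{d'\ge2}d'^{\,2+(1-r)/2}
\le\zeta(3)-1<\frac12\,,$$
and the claim follows by Fourier inversion.

The number of admissible $\al$ is thus at least
$$2^{-10}\cdot19^{25}\,34^{53}\,49^{81}\,46^{69}\,37^{57}\,26^{45}\,
25^{33}\,22^{21}\,18^{9}\,24^{37}>10^{651}\,.\qed$$

\subsection{Proof of Lemma \ref{fibers}}

Fix one such polynomial $f$. The others over the same point have the form
$f\circ g$, where $g$ is a graded automorphism. Such a $g$ acts linearly on
$z_1,z_2$. For $i=3,4,5$, it sends $z_i$ to a multiple of $z_i$ plus a
combination of the other monomials of the same degree, all of which involve
$z_1$ or $z_2$. The normalization of $t$ makes the coefficients of
$z_3^7,z_4^3,z_5^2$ equal to $1$, which leaves $42$ choices for the three
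multiples.

We give each remaining coefficient of $g$ a weight, namely the degree in
$z_1,z_2$ of the monomial that it multiplies. There are $4$ unknowns of
weight $1$, and $e+1$ unknowns of weight $e$ for each of
$$e=12;\qquad e=28,16,4;\qquad e=42,30,18,6,14,2\,.$$
This makes $186$ unknowns. The coefficient of a monomial in $f\circ g$ has
weighted degree equal to the degree of that monomial in $z_1,z_2$.

The condition that $f\circ g$ has the normalized form \eqref{ft} imposes
$186$ equations. The $184$ monomials interior to facets must be absent. They
are obtained from $z_1\cdots z_5$ by replacing one variable with another
monomial of the same degree. So they give two equations of degree $2$, and
one of degree $e+2$ for each unknown of weight $e>1$. The coefficient of
$z_1\cdots z_5$ gives an equation of degree $2$, and the condition
$t^+(\sigma)=t^-(\sigma)$ gives one of degree $4$.

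The solutions that we are counting are isolated. Indeed, the period point is
constant along a curve of solutions, so $f\circ g$ is constant by the
immersion hypothesis. But the stabilizer of $f$ is finite, because the
partial derivatives of $f$ form a regular sequence and so have no syzygy in
degree $84$.

We now translate the unknowns generically, replace each unknown of weight $e$
by the $e$-th power of a new variable, and apply B\'ezout's theorem. This
bounds the number of isolated solutions by the product of the degrees divided
by the product of the weights. In total we get at most
$$42\cdot2^3\cdot4\cdot\prod_e\Big(\frac{e+2}e\Big)^{e+1}
\le1344\cdot8^{10}<2\cdot10^{12}\,.\qed$$

\section*{Appendix. \ Numerical values}

{\it The value of $\ep$.} In \eqref{eps} we have
$\sum_{k\text{ odd}}(4c_k-4)=524$. Collecting the other terms by row, with
$1/c_3=1/37$ placed in row $5$, we obtain
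\begin{align*}
\ep&=4-\frac{2240}{19}+482-\frac{51171}{49}+725-547+\frac{4900}{13}
-182+130-\frac{956}9+\frac{559}2\\
&=\Big(\frac12-\frac{15}{49}+\frac{12}{13}\Big)
-\Big(\frac{17}{19}+\frac29\Big)
=\frac{149}{1274}-\frac{20}{171}=-\frac1{217854}\,.
\end{align*}

\medskip
{\it The bounds for $E_k(0)$.} For $k=1,\dots,9,*$ they are, rounded upward,
$$0.84,\ \ 2.44,\ \ 3.73,\ \ 2.04,\ \ 2.42,\ \ 3.14,\ \ 0.74,\ \ 1.35,\ \
2.07,\ \ 2.32\,.$$

\medskip
{\it The vector $\mathbf l$.} We have
$$(n_1,\dots,n_9)=\big(-\tfrac{19}8,\ \tfrac{17}{28},\ -\tfrac{37}{22},\
\tfrac{23}{36},\ -\tfrac{37}{16},\ \tfrac{13}{24},\ -\tfrac52,\
\tfrac{11}{12},\ -\tfrac92\big)\,.$$
So $\sum m_k^2n_k=-21.49\ldots$ and $N(\mathbf l,\mathbf l)=46.02\ldots$ The
norm of $\mathbf l$ is attained at the coordinate $b_9=36$.

\medskip
{\it The norms of $\ka$ and $N$.} In the basis $C_1,\dots,C_9$,
$$\be_p=(360,1449,1095,1845,756,1188,438,573,141)\,,\qquad\be_p^2=55440\,.$$
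By Lemma \ref{B} and Proposition \ref{cubic},
$$\ka(t)=6\la\be^2+\tfrac32\la\de^2
+\tfrac14\sum G_{kl}|x_{ki}-x_{lj}|^3+\ka'(t)\,,$$
where $\ka'$ collects the remaining terms. We bound each polarized term by
writing it as a sum of products of linear forms.
\begin{itemize}
\item The basis dual to $C_1,\dots,C_9$ consists of nef classes, so $\be^2$
has non-negative coefficients in the $b_k$. The norm of the first term is
therefore its value at $p$, which is $665280$.
\item The forms $\de_k$ have norms at most $16,56,44,72,32,48,20,24,8$. So
the second term has norm less than $1.5\cdot10^5$. It vanishes at $p$.
\item We have $\sum|G_{kl}|\,(2w_k)(2w_l)=103544$. Each slope has norm at
most $1$, except for two of norm at most $\frac32$. So the third term has
norm less than $2.1\cdot10^5$.
\item By \eqref{T}, each $T_k(t^0)$ has norm at most $20$. In $\ka'$, the
terms $T_k|x_k|^2$ contribute less than $28000$, the term
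$-6\la^2\be\cdot K_S$ contributes $13680$, and the others contribute less
than $2600$. So $\|\ka'\|<4.5\cdot10^4$.
\end{itemize}
Hence $|V-665280|<2.55\cdot10^5$ and $\|\ka\|<1.1\cdot10^6<3V$. In the same
way, the three parts of \eqref{N} have norms at most $528$, $7500$ and
$2\cdot10^4$, so that $\|N\|<10^5$.

\end{document}
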